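# A Sublinear-Time Algorithm for Dynamic Maximum Matching in Planar and Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a randomized data structure that maintains the exact size of a maximum matching in an $n$-vertex planar graph, under edge insertions and deletions, in $O(n^{0.853})$ worst-case time per update. To our knowledge, the best previous bound was the $O(n)$ time of one search for an augmenting path. The graph need not be bipartite, and the result holds in every class of graphs that excludes a fixed minor. In such classes we also maintain, within the same time, reachability and the maximum number of vertex-disjoint directed paths between arbitrarily many sources and sinks.

Two ideas lead to the bound. First, we regard the endpoints of recently updated edges as apices attached to a static graph, and obtain the answer from a small matrix on these apices. Second, much as in the maximum flow algorithm of Enoch, Fox, Mesica and Mozes for apex graphs, we let a single pass over the static graph serve a whole batch of apices.

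## 1 Introduction

In the dynamic maximum matching problem, a graph undergoes edge insertions and deletions, and the size $\nu$ of a maximum matching must be reported after each one. An update changes $\nu$ by at most one, so a constant number of linear-time searches for an augmenting path suffice [GT85]. In a planar graph this takes $O(n)$ time. This paper concerns the question of whether planarity, or more generally the exclusion of a minor, allows an exact answer in sublinear time.

For general graphs, Sankowski [San07] reduced the problem to maintaining the rank of a matrix and obtained update time $O(n^{1.495})$. Van den Brand, Nanongkai and Saranurak [BNS19] improved this to $O(n^{1.407})$. Both bounds are worse than $O(n)$, so they do not help in planar graphs. Neither does recomputation. The static problem takes $O(n^{\omega/2})$ time in planar graphs [MS06], where $\omega$ is the matrix multiplication exponent, and $O(n\log^3 n)$ time in bipartite planar graphs [BKMNW17]. A recent preprint gives almost-linear time in all graphs [Ope26a]. If a $(1+\varepsilon)$-approximation is acceptable, constant update time is possible in planar graphs [PS16]. For the weighted problem in planar graphs there are polynomial conditional lower bounds [AD16].

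Sublinear update times are known in planar graphs for several other problems, including reachability [DS07], distances [FR06] and approximate maximum $s,t$-flow [Kar24]. These algorithms exploit the way paths cross in the plane. Miller and Naor [MN95] connect bipartite perfect matching to such techniques, but their reduction must be told which vertices are matched, and it does not apply to non-bipartite graphs. Much less is known without an embedding. For minor-free digraphs, Karczmarz and Zheng [KZ25] obtained sublinear amortized time for reachability under deletions only. We know of no sublinear bound for exact maximum matching in planar graphs, or for fully dynamic reachability in minor-free digraphs.

### 1.1 Our results and techniques

We maintain $\nu$ in $\tilde O(n^{\tau})$ worst-case time per update, where

$$\tau=\frac{6-\omega}{9-2\omega}.$$

This is sublinear for every $\omega<3$. With $\omega<2.372$ [ADVXXZ25], the update time is $O(n^{0.853})$ and the preprocessing time is $O(n^{1.28})$. The bound $\omega\le 9/4$ of a recent preprint [Ope26b] corresponds to $\tau=5/6$.

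The algorithm is Monte Carlo and works against an adaptive adversary. It reports the size of the matching, and can test whether a given edge belongs to some maximum matching. It does not store a matching. That is unavoidable, since one update may force $\Omega(n)$ changes to a stored maximum matching, even in a path. We do not claim that the exponent is optimal.

Our approach resembles the work of Enoch, Fox, Mesica and Mozes [EFMM21] on graphs that become planar after the removal of $k$ vertices, called apices. Like Hochstein and Weihe [HW07] and Borradaile et al. [BKMNW17], they run a flow algorithm on the complete graph over the apices, and consult the large graph only to implement its operations. Their new ingredient is a bulk operation, in which one computation in the large graph serves many apices at once.

Our data structure has a similar organization. We freeze the graph and treat the endpoints of the next $k$ updates as apices. The arcs of our complete graph carry field elements rather than residual capacities. They form an $O(k)\times O(k)$ matrix whose rank determines $\nu$. A new apex requires $O(k)$ new entries, and the natural way to find them is a pass over the static graph. Such a pass takes linear time, which is no better than searching for an augmenting path.

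We therefore make one pass for an entire batch of apices, using fast matrix multiplication. Following [EFMM21], we call it a pulse. A pulse records the effect of the batch on the boundary of every piece of a separator decomposition. After that, the entry between an apex of the batch and any future apex can be computed inside one piece. Unlike in [EFMM21], the members of a batch are not known in advance, so some apices are always waiting for their pulse. We handle these with vertex labels of length $O(\sqrt n)$, which are themselves decoded from the output of one bulk operation.

Several ingredients are known. Matching is reduced to rank as in [Lov79, San07], and postponing updates so as to apply them together is standard in dynamic matrix algorithms [San04, BNS19]. Our static factorization is nested dissection [LRT79], which was applied to matching in [MS06, YZ07] and extended to singular matrices over arbitrary fields in [AY13]. We use delayed pivots, as in the multifrontal method [DR83]. The fact that solving for a unit vector involves only one path of the elimination tree is also classical [Gil94].

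**Roadmap.** Section 2 fixes notation and lists the results we use. Section 3 develops the bulk operation and a data structure for the rank of a matrix whose nonzero pattern has small separators. Section 4 applies it to disjoint paths and to matching.

## 2 Preliminaries

Field operations, including drawing a uniformly random element, take unit time. Sparse vectors and matrices are kept in balanced search trees. The notation $\tilde O$ hides polylogarithmic factors, and $e_u$ is the $u$-th unit vector.

A class of graphs is *separable* if it is closed under taking subgraphs, and each of its $N$-vertex graphs has $O(N)$ edges and can be partitioned, in $O(N^{1.1})$ time, into sets $V_1,S,V_2$ such that

- $|V_1|,|V_2|\le 2N/3$ and $|S|=O(\sqrt N)$, and
- no edge joins $V_1$ to $V_2$.

Planar graphs are separable [LT79]. So are the $K_h$-minor-free graphs for every fixed $h$, since such a partition can be found in $O(N^{1+\varepsilon})$ time [KR10], and in fact in linear time [BKLLM25]. Hidden constants depend on the class.

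The *pattern* of an $n\times n$ matrix $A$ is the graph on $V=\{1,\dots,n\}$ in which distinct $u,v$ are adjacent if $A_{uv}\ne0$ or $A_{vu}\neq 0$. A *partial permutation matrix* is a 0/1 matrix with at most one 1 in each row and in each column. We call these entries *pivots*.

Fix a field $\mathbb F$ and a constant $\omega\in(2,3)$ such that $N\times N$ matrices over $\mathbb F$ can be multiplied in $O(N^\omega)$ time. We use the following facts.

- **(F1)** Given a matrix $C$ with at most $N$ rows and columns, invertible matrices $P,Q$ with $PCQ=\mathrm{diag}(I,0)$ can be found in $O(N^\omega)$ time [IMH82]. In particular, $PC$ has exactly $\operatorname{rank}C$ nonzero rows.
- **(F2)** A $q\times\sigma$ matrix can be multiplied by a $\sigma\times\sigma$ matrix in $O(\sigma^2q^{\omega-2}+q\sigma^{\omega-1})$ time, by cutting both into square blocks.
- **(F3)** A nonzero polynomial of degree $d$ vanishes at a uniformly random point with probability at most $d/|\mathbb F|$ (the Schwartz–Zippel lemma).
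- **(F4)** The Tutte matrix of a graph has entries $z_{uv}$ at $(u,v)$ and $-z_{uv}$ at $(v,u)$ for each edge $uv$ with $u<v$, where the $z_{uv}$ are indeterminates. Its rank is $2\nu$ [Lov79]. The biadjacency matrix of a bipartite graph, with a separate indeterminate for each edge, has rank $\nu$ [Edm67].

## 3 An algorithm for the rank of a separable matrix with apices

Throughout this section, $A$ is an $n\times n$ matrix whose pattern $G$ belongs to a separable class. We begin with a version of nested dissection. We include proofs because later sections depend on its exact form.

### 3.1 Nested dissection

Let $\sigma_\ell=\sqrt{n/2^\ell}$.

**Lemma 1.** *In $\tilde O(n^{1.1})$ time one can build a complete binary tree with levels $0,\dots,\lceil\log_2 n\rceil$, and sets $B_t,S_t\subseteq V_t\subseteq V$ for each node $t$, with the following properties.*

1. *At the root, $V_t=V$ and $B_t=\emptyset$. At a leaf, $S_t=V_t$.*
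2. *If $t$ has children $t_1,t_2$, then $V_{t_1}\cup V_{t_2}=V_t$ and $V_{t_1}\cap V_{t_2}=S_t$. No edge joins $V_{t_1}\setminus S_t$ to $V_{t_2}\setminus S_t$. Moreover, $B_{t_i}=(B_t\cap V_{t_i})\cup S_t$.*
3. *At level $\ell$, $|V_t|=O(\sigma_\ell^2)$ and $|B_t|+|S_t|=O(\sigma_\ell)$.*

*Proof.* Consider an internal node $t$ and let $N=|V_t|$. Order $G[V_t]$ recursively: find a partition $V_1,S,V_2$, and list the order of $V_1$, then $S$, then the order of $V_2$. This takes $O(N^{1.1})$ time. The edges that cross any given position of the order are covered by the separators on one branch of the recursion, which contain $O(\sqrt N)$ vertices in total.

View the order as cyclic, and slide a window of $\lfloor N/2\rfloor$ vertices around it. The number of vertices of $B_t$ in the window changes by at most one per step, and its average is within $1/2$ of $|B_t|/2$. Hence there is a window such that both it and its complement contain at most $|B_t|/2+2$ vertices of $B_t$. The edges between the two cross one of two positions, so they are covered by a set $S_t$ of $O(\sqrt N)$ vertices. Add $S_t$ to the window and to its complement to obtain $V_{t_1}$ and $V_{t_2}$, and define $B_{t_i}$ by property 2.

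Let $n_\ell$ and $b_\ell$ be the largest sizes of $V_t$ and $B_t$ at level $\ell$. For a constant $c$,

$$n_{\ell+1}\le n_\ell/2+c\sqrt{n_\ell},\qquad b_{\ell+1}\le b_\ell/2+c\sqrt{n_\ell}.$$

The first inequality gives $\sqrt{n_{\ell+1}}\le(\sqrt{n_\ell}+c)/\sqrt2$. Hence $\sqrt{n_\ell}\le\sigma_\ell+O(1)=O(\sigma_\ell)$. The second then gives $b_\ell=O\big(\sum_{j\ge0}2^{-j}2^{j/2}\sigma_\ell\big)=O(\sigma_\ell)$. The leaves have constant size, so property 3 holds for them too. Each level takes $O(n^{1.1})$ time. ∎

The *interior* of $t$ is $V_t^\circ=V_t\setminus B_t$. Two nodes are *unrelated* if neither is an ancestor of the other. Properties 1 and 2 imply the following by induction.

- No edge joins $V^\circ_t$ to $V\setminus V_t$.
- $V_t^\circ$ is the disjoint union of $S_t\setminus B_t$ and the interiors of the children of $t$.
- If $t$ and $t'$ are unrelated, then $V^\circ_t\cap V_{t'}=\emptyset$.

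We now process the nodes in postorder, transforming a matrix $M$ that initially equals $A$. After $t$ is processed, each row with index in $V_t^\circ$ is either *retired* or *delayed at $t$*, and so is each such column.

The *inner rows* $I_t$ are the rows in $S_t\setminus B_t$ together with the rows delayed at the children of $t$. The *front rows* are $F_t=I_t\cup B_t$. The inner columns $J_t$ and the front columns $F'_t=J_t\cup B_t$ are defined in the same way. Processing $t$ consists of three steps.

1. Using (F1), transform the inner rows and the inner columns so that $M[I_t,J_t]=\mathrm{diag}(I,0)$.
2. Subtract multiples of the new pivot rows from the rows in $B_t$, to clear the pivot columns there. Then subtract multiples of the pivot columns from the columns in $B_t$, to clear the pivot rows there.
3. The other inner rows now vanish on $J_t$. Using (F1), transform them among themselves so that at most $|B_t|$ of them are nonzero on the columns $B_t$. Delay these rows, and retire all other inner rows. Do the same for the columns.

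Together, the steps replace $M$ by $P_tMQ_t$ for invertible matrices $P_t$ and $Q_t$. Here $P_t$ differs from the identity only in the block $F_t\times I_t$, and $Q_t$ differs from it only in the block $J_t\times F'_t$.

**Lemma 2.** *The procedure takes $\tilde O(n^{\omega/2})$ time and ends with a partial permutation matrix $D=PAQ$, where $P$ and $Q$ are the products of the $P_t$ and of the $Q_t$. The row and the column of each pivot retire at the same node. At level $\ell$, $|F_t|+|F'_t|=O(\sigma_\ell)$.*

*Proof.* We show the following invariants by induction, together with their counterparts for columns.

- (a) Processing $t$ changes only entries in $F_t\times F_t'\subseteq V_t\times V_t$.
- (b) A retired row is either zero, or has a single nonzero entry. In the latter case this entry is 1, it is the only nonzero entry of its column, and that column retired at the same node.
- (c) Until the parent of $t$ is processed, a row delayed at $t$ vanishes outside the columns $B_t$.

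We first claim that, just before $t$ is processed, every inner row vanishes outside $F'_t$. For a row delayed at a child $t_i$, this follows from (c), since $B_{t_i}\subseteq B_t\cup S_t$.

Consider a row $v\in S_t\setminus B_t$. In $A$ it vanishes outside $V_t$. By (a), it has been changed only by descendants of $t$, and only within $V_t$. Every column of $V_t\setminus F'_t$ is retired, so by (b) it is zero in row $v$. This proves the claim. The same argument applies to the inner columns.

The three steps combine inner rows, or add them to front rows, and likewise for columns. So the claim gives (a). It also shows that (b) and (c) hold for the rows and columns that retire or are delayed at $t$. They continue to hold because a retired row or column belongs to no later front, and because unrelated nodes do not touch $V_t^\circ$.

Nothing is delayed at the root, so (b) describes the final matrix. At most $|B_{t_i}|$ rows and $|B_{t_i}|$ columns are delayed at a child $t_i$, which gives the bound on the fronts. The total time is $\tilde O(\sum_\ell 2^\ell\sigma_\ell^\omega)=\tilde O(n^{\omega/2})$. ∎

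We store the nontrivial blocks of the matrices $P_t$ and $Q_t$, but never form $P$ or $Q$. The *row label* of a vertex $u$ is $x_u=Pe_u$, and its *column label* is $y_u=Q^{\mathsf T}e_u$. We discuss row labels only. Column labels are handled by transposition.

Let $R_t$ be the set of rows that retire at $t$, and let $O_t=F_t\setminus R_t$. The set $O_t$ is contained in the front of the parent of $t$. The *ascent* from $t$ of a vector supported on $F_t$ is the following process: multiply the vector by $P_t$, output its coordinates in $R_t$, and continue from the parent of $t$ with its coordinates in $O_t$.

A *path vector* is a vector supported on the union of the sets $R_t$ along one leaf-to-root path. It has $O(\sum_\ell\sigma_\ell)=O(\sqrt n)$ nonzero coordinates.

**Lemma 3.** *Let $t_0$ be any leaf with $u\in V_{t_0}$. Then $x_u$ is the output of the ascent of $e_u$ from $t_0$. In particular, $x_u$ is a path vector.*

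*Proof.* Note that $F_{t_0}=V_{t_0}$. Apply the matrices $P_t$ to $e_u$ in postorder. At any moment, let $a$ be the last processed node on the path from $t_0$ to the root, or $t_0$ if there is none. The current vector is supported on $V_a$.

If the next node $t$ is off the path, then it is unrelated to $a$. Hence $I_t\subseteq V_t^\circ$ is disjoint from $V_a$, and $P_t$ leaves the vector unchanged. If $t$ is on the path, then $P_t$ acts as in the ascent, and does not affect the coordinates that have already retired. ∎

### 3.2 The bulk operation

Fix a level $\lambda$ and let $\rho=\sigma_\lambda$. The nodes at level $\lambda$ are called *pieces*, and their proper ancestors are called *high*. For a node $t$ at level at most $\lambda$ and a vector $z$ supported on $O_t$, let $z^\uparrow$ be the output of the ascent of $z$ from the parent of $t$. At the root, $O_t=\emptyset$ and $z^\uparrow=0$.

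Stopping the ascent of $e_u$ just after it passes through a piece $p$ gives

$$x_u=x_u^{\rm low}+z_u^\uparrow, \tag{1}$$

where $z_u$ is supported on $O_p$. Both $x_u^{\rm low}$ and $z_u$ have $O(\rho)$ nonzero coordinates, and they can be computed in $\tilde O(\sum_{\ell\ge\lambda}\sigma_\ell^2)=\tilde O(\rho^2)$ time. Completing the ascent would take $\Theta(n)$ time in the worst case. The next operation lets us avoid doing so.

The input of $\mathsf{Bulk}(W)$ is a $q\times n$ matrix $W$ in sparse form. Its output consists of a $q\times|O_p|$ matrix $W_p$ for every piece $p$, such that $W_pz=Wz^\uparrow$ for all $z$ supported on $O_p$.

**Lemma 4.** *$\mathsf{Bulk}(W)$ can be implemented in $\tilde O(nq^{\omega-2}+nq\rho^{\omega-3})$ time.*

*Proof.* We compute matrices $W_t$ with the same property for all nodes $t$ at levels $0,\dots,\lambda$, from the top down. The matrix of the root has no columns.

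Let $t$ be a child of a high node $a$, let $z$ be supported on $O_t$, and let $z'=P_az$. By the definition of the ascent, $z^\uparrow=z'|_{R_a}+(z'|_{O_a})^\uparrow$. Hence $W_t$ consists of the columns $O_t$ of the product

$$\big[\;W[\,\cdot\,,R_a]\ \ \ W_a\;\big]\cdot P_a[F_a,F_a],$$

where $F_a$ is ordered with $R_a$ before $O_a$. Level $\ell$ has $n/\sigma_\ell^2$ nodes, so by (F2) it takes $\tilde O(nq^{\omega-2}+nq\sigma_\ell^{\omega-3})$ time. Since $\sigma_\ell\ge\rho$ and $\omega<3$, the lemma follows. ∎

We use $\mathsf{Bulk}$ to implement a *table* of path vectors with three operations.

- $\mathsf{Label}(u)$ returns $x_u$.
- $\mathsf{Store}(w)$ adds a path vector $w$ to the table.
- $\mathsf{Evaluate}(u)$ returns $w^{\mathsf T}x_u$ for every stored vector $w$.

**Lemma 5.** *Suppose that $\rho^{4-\omega}=\Omega(\sqrt n)$ and that $O(\sqrt n)$ vectors are stored in total. After $\tilde O(n^{3/2}\rho^{\omega-3})$ preprocessing time, each table operation takes $\tilde O(\rho\sqrt n)$ time in the worst case.*

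*Proof.* We start with $\mathsf{Label}$. Reserve a block of $O(\sigma_\ell)$ *slots* for each level $\ell<\lambda$, which makes $O(\sqrt n)$ slots in all. For every high node $t$, assign the rows of $R_t$ to distinct slots in the block of its level.

Let $W^*$ be the 0/1 matrix, with one row per slot, that maps each such row index to its slot. All its other columns are zero. A path has one node per level, so $W^*z_u^\uparrow$ is simply a list of the coordinates of $z_u^\uparrow$.

During preprocessing we call $\mathsf{Bulk}(W^*)$. By Lemma 4 this takes $\tilde O(n^{\omega/2}+n^{3/2}\rho^{\omega-3})$ time, and the second term dominates because $\rho\le\sqrt n$. By (1), a label is then obtained from $x_u^{\rm low}$ and $W^*_pz_u$ in $\tilde O(\rho^2+\rho\sqrt n)=\tilde O(\rho\sqrt n)$ time.

Next, divide the stored vectors into batches of $q=\lceil\rho\rceil$ in order of arrival. When a batch is complete, we start a *pulse*: a call to $\mathsf{Bulk}(W)$, where the rows of $W$ are the vectors of the batch. It takes $\tilde O(n\rho^{\omega-2})$ time, which we spread over the next $q$ calls to $\mathsf{Store}$. Each of these calls receives $\tilde O(n\rho^{\omega-3})$ work, which is $\tilde O(\rho\sqrt n)$ by the assumption on $\rho$.

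Finally, consider $\mathsf{Evaluate}(u)$. At most $2q$ stored vectors are waiting for their pulse to finish. We multiply each of them by $x_u$ directly, in $\tilde O(\rho\sqrt n)$ total time. For any other stored vector $w$, equation (1) shows that $w^{\mathsf T}x_u$ is the sum of $w^{\mathsf T}x_u^{\rm low}$ and one coordinate of $W_pz_u$, where $W$ is the matrix of its batch. Both terms take $\tilde O(\rho)$ time, and there are $O(\sqrt n)$ such vectors. ∎

### 3.3 The matrix on the apices

Suppose that, since $A$ was factored, $j$ entries have been updated, so that the current matrix is

$$A_j=A+\sum_{i=1}^j c_i\,e_{u_i}e_{v_i}^{\mathsf T}.$$

The vertices $u_i$ and $v_i$ are the apices. Repetitions are allowed. Let $X$ be the $n\times j$ matrix with columns $c_ix_{u_i}$, and let $Y$ be the $n\times j$ matrix with columns $y_{v_i}$. Then $PA_jQ=D+XY^{\mathsf T}$.

The matrix $D$ may have many zero rows and columns, and we need to compress them. We use random diagonal scaling, a device familiar from black-box linear algebra [EK97]. Let $\Lambda$ be a diagonal matrix with independent uniformly random entries at the indices of the zero rows of $D$, and zeros elsewhere. Define $\Lambda'$ in the same way for the zero columns. Both are drawn once, when $A$ is factored. The *apex matrix* is the $2j\times 2j$ matrix

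$$K_j=\begin{pmatrix}0&X^{\mathsf T}\Lambda X\\ Y^{\mathsf T}\Lambda' Y& I+Y^{\mathsf T}D^{\mathsf T}X\end{pmatrix}.$$

**Lemma 6.** *If the updates are independent of $\Lambda$ and $\Lambda'$, then for each $j$, with probability at least $1-2n/|\mathbb F|$,*

$$\operatorname{rank}A_j=\operatorname{rank}D+\operatorname{rank}K_j-j .$$

*Proof.* Permute the rows and the columns so that $D=\mathrm{diag}(I,0)$. Split $X$ into the rows $X_1$ at the pivot rows of $D$ and the remaining rows $X_0$. Split $Y$ into $Y_1$ and $Y_0$ according to the pivot columns. Then $Y^{\mathsf T}D^{\mathsf T}X=Y_1^{\mathsf T}X_1$.

We compute the rank of $\begin{pmatrix}D&X\\-Y^{\mathsf T}&I\end{pmatrix}$ in two ways, by eliminating with the lower right block and by eliminating with the pivots of $D$. This gives

$$j+\operatorname{rank}(D+XY^{\mathsf T})=\operatorname{rank}D+\operatorname{rank}\begin{pmatrix}0&X_0\\-Y_0^{\mathsf T}&I+Y_1^{\mathsf T}X_1\end{pmatrix}. \tag{2}$$

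Let $\Lambda_0$ be the random block of $\Lambda$, so that $X^{\mathsf T}\Lambda X=X_0^{\mathsf T}\Lambda_0X_0$. The row space of this matrix is contained in that of $X_0$. Let $\bar X$ consist of $r=\operatorname{rank}X_0$ independent columns of $X_0$. By the Cauchy–Binet formula,

$$\det(\bar X^{\mathsf T}\Lambda_0\bar X)=\sum_{|Z|=r}\det(\bar X[Z,\cdot\,])^2\prod_{i\in Z}(\Lambda_0)_{ii}.$$

Distinct sets $Z$ give distinct monomials, so this is a nonzero polynomial of degree $r\le n$. By (F3), with probability at least $1-n/|\mathbb F|$, the matrices $X^{\mathsf T}\Lambda X$ and $X_0$ have the same rank, and therefore the same row space.

Likewise, with the same probability, $Y^{\mathsf T}\Lambda'Y$ and $-Y_0^{\mathsf T}$ have the same column space. The upper left block in (2) is zero, so substituting these two matrices does not change the rank. The result is $K_j$. ∎

The matrix $K_j$ arises from $K_{j-1}$ by inserting two rows and two columns. Its rank can therefore be updated by ordinary elimination (cf. [FF09]).

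**Lemma 7.** *The rank of a matrix $K$ with $O(k)$ rows and columns can be maintained in $O(k^2)$ time per insertion of a row or a column.*

*Proof.* Maintain invertible matrices $P',Q'$ such that $P'KQ'$ is a partial permutation matrix. To insert a column $c$, extend $Q'$ by a diagonal 1, so that the product gains the column $P'c$. Clear the entries of this column in the pivot rows by subtracting multiples of the pivot columns.

If a nonzero entry remains, then its row is zero elsewhere. Scale this row and use it to clear the rest of the column, creating a new pivot. In all, we apply $O(k)$ elementary operations to $P'$ and $Q'$, each in $O(k)$ time. Rows are inserted symmetrically. ∎

### 3.4 Maintaining the rank

We keep one table for row labels and one for column labels. The vectors $\Lambda x_u$ and $\Lambda'y_v$ are path vectors. So are $Dy_v$ and $D^{\mathsf T}x_u$, because the row and the column of each pivot retire at the same node.

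> **Algorithm 1.** The $j$-th update, which adds $c_j$ to the entry $(u_j,v_j)$.
>
> 1. Compute $x_{u_j}$ and $y_{v_j}$ using $\mathsf{Label}$.
> 2. Store $\Lambda x_{u_j}$ and $Dy_{v_j}$ in the row table.
> 3. Store $\Lambda' y_{v_j}$ and $D^{\mathsf T}x_{u_j}$ in the column table.
> 4. Call $\mathsf{Evaluate}(u_j)$ on the row table and $\mathsf{Evaluate}(v_j)$ on the column table.
> 5. Extend $K_{j-1}$ to $K_j$, and update its rank.
> 6. Report $\operatorname{rank}D+\operatorname{rank}K_j-j$.

Line 4 supplies everything that line 5 needs. Indeed, $X^{\mathsf T}\Lambda X$ and $Y^{\mathsf T}\Lambda'Y$ are symmetric, and for $i\le j$,

$$
\begin{aligned}
(X^{\mathsf T}\Lambda X)_{ij}&=c_ic_j\,(\Lambda x_{u_i})^{\mathsf T}x_{u_j}, &
(Y^{\mathsf T}\Lambda'Y)_{ij}&=(\Lambda'y_{v_i})^{\mathsf T}y_{v_j},\\
(Y^{\mathsf T}D^{\mathsf T}X)_{ij}&=c_j\,(Dy_{v_i})^{\mathsf T}x_{u_j}, &
(Y^{\mathsf T}D^{\mathsf T}X)_{ji}&=c_i\,(D^{\mathsf T}x_{u_i})^{\mathsf T}y_{v_j}.
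\end{aligned}
$$

**Lemma 8.** *Let an $n\times n$ matrix undergo entry updates, such that its pattern always belongs to a fixed separable class. After $\tilde O(n^{3\tau/2})$ preprocessing time, its rank can be reported after every update in $\tilde O(n^\tau)$ worst-case time. If the updates are independent of the random choices of the data structure, then each answer is wrong with probability at most $2n/|\mathbb F|$.*

*Proof.* Since $2<\omega<3$, we have $4/5<\tau<1$. Let

$$\xi=\tau-\frac12=\frac{3}{18-4\omega},\qquad k=\lceil n^{\tau/2}\rceil,$$

and choose $\lambda$ so that $\rho=\Theta(n^\xi)$. The inequality $\xi(4-\omega)\ge1/2$ is equivalent to $\omega\le3$, and $k=O(\sqrt n)$. So Lemma 5 applies to any sequence of $O(k)$ updates.

An *instance* consists of the factorization of one matrix, its two tables, and its apex matrix. Since $\xi(9/2-\omega)=3/4$, we have $3/2+\xi(\omega-3)=3\tau/2$. The preprocessing of Lemma 5 thus takes $\tilde O(n^{3\tau/2})$ time. This dominates the time of Lemmas 1 and 2, because $3\tau/2>1.2$ and $\rho\le\sqrt n$.

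By Lemmas 5 and 7, each of the first $3k$ updates of an instance takes $\tilde O(\rho\sqrt n+k^2)=\tilde O(n^\tau)$ time. The error bound is that of Lemma 6.

It remains to replace instances as they fill up. Divide the updates into blocks of $k$. Instance $i$ goes through three stages.

- During block $i$, it is built from the matrix as it was at the start of that block. This takes $\tilde O(n^{3\tau/2}/k)=\tilde O(n^\tau)$ time per update.
- During block $i+1$, it processes two updates for each one that arrives, and so catches up.
- During block $i+2$, it processes updates as they arrive and provides the answers.

Each instance works on its own copy of the matrix. At the end of block $i+2$ the copy of instance $i$ is current, and is handed to instance $i+3$. The first two blocks are served by an additional instance built during preprocessing. At any time, $O(1)$ instances are alive, and none processes more than $3k$ updates. ∎

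## 4 A faster algorithm for dynamic maximum matching

We now take $\mathbb F$ to be a prime field of size $n^{\Theta(1)}$, so that its elements fit in $O(1)$ machine words. We apply Lemma 8 to the matrices of (F4). Whenever an indeterminate is introduced, we substitute a fresh uniformly random field element for it.

### 4.1 Adaptive updates

First consider a fixed sequence of graphs. At any given time, the symbolic matrix has a nonzero minor whose order equals its rank, and this minor is a polynomial of degree $O(n)$. By (F3), the substitution preserves the rank except with probability $O(n/|\mathbb F|)$. The substituted values are independent of the random choices made in Lemma 8. Hence each answer is wrong with probability $O(n/|\mathbb F|)$. For any prescribed polynomial number of updates, a large enough field makes all answers correct with probability at least $1-1/n$.

The same bound holds when an adversary chooses each update after seeing the earlier answers. Fix the adversary's own random choices, and consider the sequence it would produce if every answer were correct. The correct answers depend only on the graphs, so this sequence is independent of our random choices. The actual execution follows it until the first wrong answer, and we have just bounded the probability that there is one.

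### 4.2 Disjoint paths and reachability

We use a simple observation. If $v'$ is a *pendant* vertex, whose only neighbor is $v$, then some maximum matching contains $vv'$. Therefore

$$\nu(G)=1+\nu(G-v-v'). \tag{3}$$

For $h\ge3$, attaching a pendant vertex to a $K_h$-minor-free graph keeps it $K_h$-minor-free.

Let $G$ be a digraph, with disjoint sets $S$ of sources and $T$ of sinks. Let $\kappa$ be the maximum number of pairwise vertex-disjoint paths from $S$ to $T$. This is the flow problem of [EFMM21] with unit capacity on every vertex, including the terminals, and with no bound on the number of terminals.

**Corollary 9.** *Fix $h\geq 3$, and let $G$ be an $n$-vertex digraph whose underlying graph remains $K_h$-minor-free. The value $\kappa$ can be maintained in $\tilde O(n^\tau)$ worst-case time per insertion or deletion of an arc, a source or a sink. Reachability queries take the same time. With high probability, all answers in a polynomially long adaptive sequence are correct.*

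*Proof.* We use the standard reduction to bipartite matching. Let $\Gamma$ have vertices $v^{out}$ and $v^{in}$ for each vertex $v$. It has an edge $v^{out}v^{in}$ for each $v$, and an edge $u^{out}v^{in}$ for each arc $(u,v)$. Attach a pendant vertex to $s^{in}$ for every $s\in S$, and to $t^{out}$ for every $t\in T$. By (3),

$$\nu(\Gamma)=|S|+|T|+\nu(\Gamma'),$$

where $\Gamma'$ is obtained by deleting these pendant vertices and their neighbors.

The edges $v^{out}v^{in}$ with $v\notin S\cup T$ form a matching $M_0$ of $\Gamma'$. Families of vertex-disjoint $M_0$-augmenting paths correspond to families of vertex-disjoint $S$-to-$T$ paths of $G$ with no terminal in their interiors. A family of $\kappa$ paths can be shortened to have this form. Hence $\nu(\Gamma')=|M_0|+\kappa$, and $\nu(\Gamma)=n+\kappa$.

Index the biadjacency matrix of $\Gamma$ by the vertices $v$ and by copies $v'$ of them. Row $v$ represents $v^{out}$, and column $v$ represents $v^{in}$. Row $v'$ represents the possible pendant neighbor of $v^{in}$, and column $v'$ that of $v^{out}$. The pattern is a subgraph of the underlying graph of $G$ with a pendant vertex attached to every vertex, so it is $K_h$-minor-free. Each update changes one entry, and Lemma 8 applies.

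For reachability, keep a second copy of the structure with $S=T=\emptyset$. To test whether $s$ reaches $t\ne s$, insert the source $s$ and the sink $t$, read $\kappa$, and delete them again. ∎

**Remark.** In plane digraphs, the reachability structure of [DS07] is faster. Corollary 9 is of interest for reachability because it needs no embedding and allows any excluded minor.

### 4.3 Matching

Let $G$ be an undirected graph, not necessarily bipartite. The pattern of its Tutte matrix is $G$ itself. An edge update changes two entries, and between the two changes the pattern is a subgraph of the old graph or of the new one. So the pattern remains in any separable class that contains all versions of $G$. By (F4), Lemma 8 and Section 4.1, we can report $\nu(G)$ as half the rank.

In a $K_h$-minor-free graph we can also switch a vertex $v$ off and on, whatever its degree. Reserve an isolated copy $v'$ of each vertex. By (3), inserting the edge $vv'$ has the effect of deleting $v$ and adding one to $\nu$. An edge $uv$ belongs to some maximum matching exactly when $\nu(G-u-v)=\nu(G)-1$, so this can be tested with four updates.

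We have proved the following.

**Theorem 10.** *Let $G$ be an $n$-vertex graph that undergoes edge insertions and deletions while remaining in a fixed separable class, such as the planar graphs or the $K_h$-minor-free graphs. After $O(n^{1.28})$ preprocessing time, the size of a maximum matching of $G$ can be maintained in worst-case time*

$$\tilde O\big(n^{(6-\omega)/(9-2\omega)}\big)=O(n^{0.853})$$

*per update. With high probability, all answers in a polynomially long sequence of updates are correct, even against an adaptive adversary.*
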